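\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal Berry--Esseen bound for nonconventional sums}
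\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the optimal rate $N^{-1/2}$ in the central limit theorem for the sums
$S_N=\sum_{n=1}^N(F(\xi_n,\xi_{2n},\dots,\xi_{\ell n})-\bar F)$, where $F$ is a bounded H\"older function and $\{\xi_n\}$ is approximable by a $\phi$-mixing family of $\sigma$-algebras. This removes the factors $\ln^2N$ and $N^\epsilon$ from Hafouta's estimates, and his exponential mixing assumption is relaxed to decay of order $n^{-\theta}$ with any $\theta>2$. More generally, for arbitrary injective indexes $q_1(n),\dots,q_\ell(n)$, and with no assumption on stationarity or on the growth of the variance, the Kolmogorov distance between the standardized sum and the normal law is at most a constant divided by the standard deviation of the sum. The proof is a Lindeberg type argument driven by the first three conditional cumulants of the sum.
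\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $X_1,X_2,\dots$ be independent centered random variables bounded by $M$, and let $\sigma_N^2$ be the variance of $X_1+\dots+X_N$. By the Berry--Esseen theorem,
\begin{equation}\label{BE}
\sup_{x\in\bbR}\big|\bbP(X_1+\dots+X_N\le x\sigma_N)-\Phi(x)\big|\le CM/\sigma_N,
\end{equation}
where $\Phi$ is the standard normal distribution function and $C$ is absolute. Lattice variables show that the order of this bound is best possible.

For dependent summands, general methods tend to lose logarithmic factors. This happens with Stein's method \cite{St,Ti}, and for martingales with bounded differences Bolthausen \cite{Bo} showed that a logarithm is unavoidable. The rate $N^{-1/2}$ was proved by Rio \cite{Ri} for bounded stationary sequences with $\sum n\phi(n)<\infty$, and by Jirak \cite{Ji} for stationary functions of independent variables. Dolgopyat and Hafouta \cite{DH} obtained the rate $1/\sigma_N$ for uniformly elliptic inhomogeneous Markov chains. For general nonstationary $\phi$-mixing sequences with third moments and linearly growing variance, Williams and Hafouta \cite{WH} recently obtained $N^{-1/2}\ln^2N$ under exponential mixing and $N^{-1/2+\epsilon}$ under fast polynomial mixing.

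Nonconventional sums $S_N=\sum_{n=1}^NF(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$ take their name from the ergodic averages of \cite{Fu}, and the basic case is $q_i(n)=in$. Their summands are neither stationary nor mixing in $n$. The central limit theorem (CLT) for them is due to Kifer \cite{Ki} and to Kifer and Varadhan \cite{KV}. Hafouta and Kifer \cite{HK1} proved the rate $N^{-1/10}\ln N$, and the rate $N^{-1/2}$ when the $\xi_n$ are independent. The method of cumulants gives at best $N^{-1/6}$, see \cite{H2}. To our knowledge the best bounds for general mixing processes are those of Hafouta \cite{H1}, obtained by Stein's method (see also \cite{HK3}). For bounded $F$, $q_i(n)=in$ and exponential mixing they are
\begin{equation}\label{old}
C\max(1,\rho^3)N^{-1/2}\ln^2(N+1)\qquad\text{and}\qquad C_\epsilon\max(1,\rho^3)N^{-1/2+\epsilon},
\end{equation}
for normalization by $\sqrt{\E S_N^2}$ and by $D\sqrt N$, respectively. Here $D^2=\lim N^{-1}\E S_N^2$, $\rho=M/D$, and $M$ bounds $F$ and its H\"older constant.

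In this paper both bounds in (\ref{old}) are replaced by
\[
C\rho N^{-1/2},
\]
which is optimal in $N$ and in $\rho$. We only need the mixing and approximation coefficients to be $O(n^{-\theta})$ for some $\theta>2$. Among power laws, this is the range covered by Rio's theorem for ordinary stationary sums. The bound comes from a more general statement: inequality (\ref{BE}) itself holds for nonconventional sums with arbitrary injective indexes $q_i$, without any stationarity. As far as we know, this is new even for $\ell=1$.

The results apply to all the processes covered by the main theorem of \cite{H1}. These include functions of stationary Doeblin Markov chains, and H\"older observables of mixing subshifts of finite type and of hyperbolic or expanding maps with a Gibbs measure. For counts of multiple recurrences, that is, for products of indicators, we also get a matching lower bound (Remark \ref{sharp}).

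\section{Preliminaries and main results}\label{sec2}

We use the setting of \cite{H1}. Let $(\Omega,\cF,\bbP)$ be a probability space with sub-$\sigma$-algebras $\cF_{k,l}$, $-\infty\le k\le l\le\infty$, which increase with the interval $[k,l]$. Put
\[
\phi(n)=\sup\big\{|\bbP(B|A)-\bbP(B)|:\ k\in\bbZ,\ A\in\cF_{-\infty,k},\ \bbP(A)>0,\ B\in\cF_{k+n,\infty}\big\}.
\]
For an $\bbR^\wp$-valued process $\{\xi_k:k\ge0\}$ put
\[
\xi_{k,r}=\E[\xi_k|\cF_{k-r,k+r}],\qquad \beta_\infty(r)=\sup_k\|\xi_k-\xi_{k,r}\|_\infty .
\]
Let $F:(\bbR^\wp)^\ell\to\bbR$ be a Borel function with $|F|\le M$.

\begin{assumption}\label{ass}
There are $d>0$ and $\theta>2$ such that $\phi(n)\le dn^{-\theta}$ for all $n\ge1$, and one of the following holds.

(a) For some $\kappa\in(0,1]$ we have $|F(x)-F(y)|\le M\sum_{i=1}^\ell|x_i-y_i|^\kappa$ for all $x,y$, and $\beta_\infty(n)^\kappa\le dn^{-\theta}$ for all $n\ge1$.

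(b) $\beta_\infty(r_0)=0$ for some $r_0$.
\end{assumption}

Unless stated otherwise, $C$ denotes positive constants which depend only on $\ell,d,\theta$, and on $r_0$ in case (b). Given maps $q_1,\dots,q_\ell:\bbN\to\bbN$, set
\[
S_N=\sum_{n=1}^NF(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}),\qquad \sigma_N^2=\Var S_N,\qquad s_N^2=\E S_N^2 .
\]
By the \emph{arithmetic case} we mean that $q_i(n)=in$, that all $\xi_n$ have the same law $\mu$, that the law of $(\xi_n,\xi_m)$ depends only on $m-n$, and that $\bar F=\int F\,d\mu^{\otimes\ell}=0$. The last condition is arranged by subtracting a constant from $F$.

Our first statement concerns the variance. The existence of the limit goes back to \cite{KV}. In \cite{H1,H2} the error term is $O(N^{1/2})$, and we need it to be bounded.

\begin{theorem}\label{thmD}
Under Assumption \ref{ass}, in the arithmetic case, the limit $D^2=\lim N^{-1}s_N^2$ exists, and for all $N\ge1$,
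\[
|\E S_N|\le CM,\qquad |s_N^2-D^2N|\le CM^2 .
\]
\end{theorem}

Conditions for $D>0$ are given in \cite{HK1}. We write $d_K(X,\nu)$ for the supremum distance between the distribution functions of a random variable $X$ and of a law $\nu$. The main result is the following.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds.

(i) If each $q_i$ is injective and $\sigma_N>0$, then
\[
d_K\big((S_N-\E S_N)/\sigma_N,\ \cN(0,1)\big)\le CM/\sigma_N .
\]

(ii) In the arithmetic case, if $D>0$ and $\rho=M/D$, then for all $N\ge1$,
\[
d_K\big(S_N/s_N,\ \cN(0,1)\big)+d_K\big(N^{-1/2}S_N,\ \cN(0,D^2)\big)\le C\rho N^{-1/2}.
\]
If $s_N=0$, then $S_N/s_N$ may be defined arbitrarily.
\end{theorem}

Part (ii) contains Theorem 2.3 of \cite{H1}. Part (i) is a special case of the next theorem.

\begin{theorem}\label{gen}
Let $\phi(n)\le dn^{-\theta}$ for all $n\ge1$, where $\theta>2$. Let $Q_1,\dots,Q_N\subset\bbZ$ be nonempty sets with at most $\ell$ elements each, such that every integer lies in at most $\ell$ of them. Let $X_1,\dots,X_N$ be random variables bounded by $M$. Suppose that for all $n$ and $r\ge1$ there is a $\bigvee_{q\in Q_n}\cF_{q-r,q+r}$-measurable $X_{n,r}$ with $\|X_n-X_{n,r}\|_\infty\le dMr^{-\theta}$. If $S=\sum_nX_n$ has variance $\sigma^2>0$, then
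\[
d_K\big((S-\E S)/\sigma,\ \cN(0,1)\big)\le CM/\sigma .
\]
\end{theorem}

Here is a sketch of the proof. We reveal the process in time and follow the conditional mean $m_t$, variance $v_t$ and third cumulant $k_t$ of the whole sum. The one-term Edgeworth approximation with these three parameters is almost a martingale. This yields the optimal rate as soon as the remaining quadratic variations of $v$ and $k$ are suitably bounded \emph{in terms of the remaining variance} $v_t$ (Theorem \ref{mart}). Bounds in terms of the number of remaining summands would not suffice, since long parts of the sum may be close to coboundaries. To get the right bounds we view $\sqrt{v_t}$ as a Hilbert norm depending on the past. Bessel's inequality controls the influence of the past coordinates on this norm, and a coupling turns that control into a variance estimate. The third cumulant is then handled by polarization.

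Several ingredients come from earlier work. Closing a Lindeberg argument by bounding the Kolmogorov distance in terms of itself is the method of Bergstr\"om \cite{Be}, as used in \cite{Bo} and \cite{Ri}. The use of couplings for concentration of convex functions of mixing sequences is due to Marton \cite{Ma} and Samson \cite{Sa}; see \cite{CCKR} for variance inequalities obtained by coupling. Cutting time into blocks of prescribed variance is taken from \cite{DH}.

\section{Auxiliary results}\label{sec3}

We write $\bar X=X-\E X$, $\Gamma(X,Y,Z)=\E\bar X\bar Y\bar Z$ and $\Gamma(X)=\Gamma(X,X,X)$. By trilinearity, if $U=X-Y$ then
\begin{equation}\label{trap}
\Gamma(X)-\Gamma(Y)=\tfrac32\Gamma(U,X,X)+\tfrac32\Gamma(U,Y,Y)-\tfrac12\Gamma(U).
\end{equation}

\subsection{A Berry--Esseen theorem in terms of conditional cumulants}
Consider a finite probability space with a filtration $\cP_0\subset\dots\subset\cP_T$, where $\cP_0$ is trivial. Let $\E_t$ and $\Var_t$ denote conditional expectation and variance given $\cP_t$. For a $\cP_T$-measurable $W$ set
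\[
m_t=\E_tW,\qquad v_t=\E_t(W-m_t)^2,\qquad k_t=\E_t(W-m_t)^3 .
\]
Write $\Delta m_t=m_t-m_{t-1}$, and similarly for other processes. Put
\[
\zeta_t=(\Delta m_t)^2+(\Delta v_t)^2,\qquad p_t=(\Delta m_t)^3+3\Delta m_t\Delta v_t .
\]
Expanding the powers of $W-m_{t-1}=(W-m_t)+\Delta m_t$ gives
\begin{equation}\label{ident}
\E_{t-1}\Delta m_t=0,\qquad \E_{t-1}[\Delta v_t+(\Delta m_t)^2]=0,\qquad \E_{t-1}[\Delta k_t+p_t]=0 .
\end{equation}

\begin{theorem}\label{mart}
Let $K\ge1$ and $\eta\in(0,1]$. Suppose that almost surely, for all $t$,
\[
\zeta_t\le K^2,\qquad \E_t\sum_{u>t}\zeta_u\le K(1+v_t),\qquad \E_t\sum_{u>t}(\Delta k_u)^2\le K(1+v_t)^{2-\eta}.
\]
If $\sigma^2=v_0>0$, then $d_K(\bar W/\sigma,\cN(0,1))\le C/\sigma$, where $C$ depends only on $K$ and $\eta$.
\end{theorem}

\begin{proof}
In this proof constants depend only on $K$ and $\eta$, and we take $m_0=0$. Since $k_T=0$ and $|p_u|\le C\zeta_u$, (\ref{ident}) gives $|k_t|\le C(1+v_t)$. Let $e_u=\zeta_u+|\Delta k_u|\sqrt{\zeta_u}$. By the Cauchy--Schwarz inequality,
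\begin{equation}\label{esum}
\E_t\sum_{u>t}e_u\le C(1+v_t)^{(3-\eta)/2}.
\end{equation}

\emph{Smoothing.} Let $Z$ be a standard normal variable independent of $W$, and let $\ve\ge2K$. Put
\[
\Psi(x)=P(W\le x)-\Phi(x/\sigma),\qquad \mathbf d=\sup|\Psi|,\qquad \mathbf d_\ve=\sup_x|\E\Psi(x-\ve Z)| .
\]
For $y\ge x$ we have $\Psi(y)\ge\Psi(x)-(y-x)/\sigma$. Hence, with $\pi=P(|Z|\le2)\ge\frac34$,
\[
\pm\E\Psi(x\pm2\ve-\ve Z)\ge\pm\pi\Psi(x)-4\ve/\sigma-(1-\pi)\mathbf d .
\]
It follows that
\begin{equation}\label{smooth}
\mathbf d\le2\mathbf d_\ve+8\ve/\sigma .
\end{equation}

\emph{One step.} Fix $x$. Let $G(m,z)=\Phi((x-m)/\sqrt z)$ and $G_j=\partial_m^jG$, so that $\partial_zG=\frac12G_2$. Set
\[
z_t=v_t+\ve^2,\qquad H_t=G(m_t,z_t)+\tfrac16k_tG_3(m_t,z_t),\qquad \lambda_t=\big(1+|x-m_t|/\sqrt{z_t}\big)^{-2}.
\]
Then $\E H_T=P(W+\ve Z\le x)$ and $|H_0-\Phi(x/\sqrt{\sigma^2+\ve^2})|\le C/\sigma$.

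Fix $t$. Let $m,z,k,\lambda$ be the values of the processes at time $t-1$, and let $a=\Delta m_t$, $b=\Delta v_t$. Since $|a|\le\sqrt z$ and $|b|\le z/2$, we have $|G_j|\le Cz^{-j/2}\lambda$ for $1\le j\le7$ on the rectangle with opposite corners $(m,z)$ and $(m+a,z+b)$. Apply Taylor's formula, first in $z$ and then in $m$. With the functions on the right evaluated at $(m,z)$, we get
\begin{align*}
G(m+a,z+b)&=G+aG_1+\tfrac12(a^2+b)G_2+\tfrac16p_tG_3+O(\zeta_tz^{-2}\lambda),\\
G_3(m+a,z+b)&=G_3+aG_4+\tfrac12(a^2+b)G_5+O(\zeta_tz^{-3}\lambda),\\
G_3(m+a,z+b)&=G_3+O(\sqrt{\zeta_t}\,z^{-2}\lambda).
\end{align*}
Multiply the second line by $k/6$ and the third by $\Delta k_t/6$, and add the three lines. Since $|k|\le Cz$, (\ref{ident}) yields
\[
|\E_{t-1}\Delta H_t|\le Cz_{t-1}^{-2}\lambda_{t-1}\E_{t-1}e_t .
\]

\emph{Summation.} Say that a time $t<T$ has type $(i,j)$ if $4^j\le z_t<4^{j+1}$ and $i\ge0$ is the least integer with $|x-m_t|\le2^{i+j}$. In that case $z_t^{-2}\lambda_t\le C2^{-4j-2i}$ and $2^{j+1}>\ve$. Let $\tau$ be the first time of type $(i,j)$, with $\tau=\infty$ if there is none. It is a stopping time, so by (\ref{esum}) the times of this type contribute at most
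\[
C2^{-4j-2i}\,2^{j(3-\eta)}P(\tau<\infty)
\]
to $\E\sum_tz_t^{-2}\lambda_te_{t+1}$. On $\{\tau<\infty\}$, Chebyshev's inequality gives $P(|W-m_\tau|\le2^{j+2}\,|\,\cP_\tau)\ge\frac34$. Therefore
\[
P(\tau<\infty)\le\tfrac43P(|W-x|\le5\cdot2^{i+j})\le C(\mathbf d+2^{i+j}/\sigma).
\]
Summing over all types, we obtain
\[
\mathbf d_\ve\le\frac C\sigma+C\sum_{i\ge0}\ \sum_{j:\,2^{j+1}>\ve}2^{-2i-j(1+\eta)}\Big(\mathbf d+\frac{2^{i+j}}\sigma\Big)\le\frac{C\mathbf d}\ve+\frac C\sigma,
\]
where $C$ does not depend on $\ve$. Now take $\ve=\max(2K,4C)$ and use (\ref{smooth}).
\end{proof}

\subsection{Local sums on a finite space}
We use the following decoupling inequality, which is Corollary 3.3 in \cite{H1}.

\begin{lemma}\label{dec}
Let $U_1,\dots,U_k$ be random vectors such that $U_i$ is $\cF_{a_i,b_i}$-measurable and $a_{i+1}-b_i\ge n\ge1$. Partition them into classes. Let $(U_1',\dots,U_k')$ be such that each class keeps its joint law and different classes are independent. Then for every bounded Borel function $H$,
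\[
|\E H(U_1,\dots,U_k)-\E H(U_1',\dots,U_k')|\le4k\phi(n)\sup|H| .
\]
\end{lemma}

Theorem \ref{gen} will be reduced to a finite model, which we now describe. Decreasing $\theta$ if necessary, we write $\theta=2+2\delta$ with $0<\delta\le\frac12$. Put $\Lambda=\{1,2,4,\dots\}$ and $\psi(n)=2dn^{-\theta}$. All intervals are intervals of integers.

\subsubsection*{The space}
Fix $T$. To each interval $I\subset[1,T]$ attach a nonempty finite set $E_I$, and let $\cX=\prod_IE_I$. A function or event on $\cX$ \emph{lives on} $B\subset\bbZ$ if it depends only on the coordinates $x_I$ with $I\subset B$. Let $\cP_t$ and $\cG_t$ consist of the events living on $(-\infty,t]$ and on $[t,\infty)$, respectively. For a function $f$ we write $\partial_tf=\E_tf-\E_{t-1}f$.

\subsubsection*{The measures}
Let $\cM$ be the set of probability measures $P$ on $\cX$ such that
\[
|P(B|A)-P(B|A')|\le\psi(n)
\]
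for all $t$, all $n\ge1$, all $B\in\cG_{t+n}$ and all $A,A'\in\cP_t$ of positive probability. For $P\in\cM$ we define two further measures.
\begin{itemize}
\item $P_{t,x}$ is $P$ conditioned on the atom of $\cP_t$ containing $x$, provided that this atom has positive probability.
\item $\hat P_{t,x}$ is the law of $[x,\omega]_t$ when $\omega$ has law $P$. Here $[x,\omega]_t$ has coordinates $x_I$ for $I\subset[1,t]$, and $\omega_I$ for all other $I$.
\end{itemize}
Both belong to $\cM$. For $P_{t,x}$, further conditioning on an event of $\cP_s$ either does nothing (if $s<t$) or amounts to conditioning $P$ on an event of $\cP_s$ (if $s\ge t$). For $\hat P_{t,x}$, the map $\omega\mapsto[x,\omega]_t$ acts coordinatewise, so preimages of events of $\cP_s$ and $\cG_s$ stay in $\cP_s$ and $\cG_s$.

Call $P,P'\in\cM$ \emph{adjacent at $t$} if they are concentrated on the same atom of $\cP_{t-1}$ and $|P(B)-P'(B)|\le\psi(n)$ for all $n\ge1$ and $B\in\cG_{t+n}$. The measure $P_{t,x}$ is adjacent at $t$ both to $P_{t-1,x}$ and to $\hat P_{t,x}$. For adjacent measures we have the following property:
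\begin{equation}\label{TV}
|P(B)-P'(B)|\le\psi(n)\quad\text{for every event $B$ living on }\bbZ\setminus[t,t+n).
\end{equation}
Indeed, an interval which avoids $[t,t+n)$ lies entirely on one side of it.

\subsubsection*{The sums}
Fix a finite set of indexes $\al$. Each has a radius $r_\al\in\Lambda$, a weight $w_\al=r_\al^{-\theta}$, and a nonempty set $B_\al\subset[1,T]$ which is a union of at most $\ell$ intervals of $2r_\al+1$ points. We say that $\al$ \emph{meets} $J$ if $B_\al\cap J\ne\emptyset$. We assume that for every interval $J$ and every $r\in\Lambda$,
\begin{equation}\label{sparse}
\#\{\al:\ r_\al=r,\ \al\text{ meets }J\}\le\ell(|J|+2r).
\end{equation}
Let $\cY_\al$ be the set of functions which live on $B_\al$ and are bounded by $1$. Let
\[
\cW=\Big\{\sum_\al w_\al Y_\al:\ Y_\al\in\cY_\al\Big\}.
\]
This set is convex and symmetric. All constants below are uniform over $T$, the sets $E_I$, the indexes, $P\in\cM$ and $W\in\cW$.

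Summing (\ref{sparse}) over $r\in\Lambda$ gives, for intervals $J$ and $n\ge1$,
\begin{equation}\label{count}
\sum_{\al\text{ meets }J}w_\al r_\al^{1+\delta}\le C|J|,\qquad
\sum_{\al':\,\dist(B_{\al'},B_\al)\le n}w_{\al'}r_{\al'}\le C(n+r_\al).
\end{equation}
Put $\gamma_\al(u)=(1+\dist(u,B_\al))^{-\theta}$. Then
\begin{equation}\label{gam}
\sum_{u\notin B_\al}\gamma_\al(u)\le C,\qquad\sum_u\gamma_\al(u)\le Cr_\al,\qquad\sum_\al w_\al r_\al^{1+\delta}\gamma_\al(u)\le C,
\end{equation}
where the last bound follows from (\ref{count}) by grouping the distances dyadically.

For a vector $c=(c_\al)$ and $n\ge1$ define
\[
\|c\|^2=\sum_\al w_\al c_\al^2,\qquad g_{s,n}[c]=\sum_{\al\text{ meets }[s,s+n)}w_\al c_\al .
\]
By (\ref{count}), $g_{s,n}[c]^2\le Cn\sum w_\al r_\al^{-1}c_\al^2$, the sum being over the $\al$ which meet $[s,s+n)$. Each $\al$ does so for at most $Cnr_\al$ values of $s$. Hence
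\begin{equation}\label{g}
\sum_sg_{s,n}[c]^2\le Cn^2\|c\|^2 .
\end{equation}
Finally, for a function $f$ on $\cX$ let $a(P,f)$, or simply $a(f)$, be the vector with entries
\[
a_\al(P,f)=\max_{Y\in\cY_\al}|\Cov_P(Y,f)| .
\]

\begin{lemma}\label{bessel}
Let $P\in\cM$ and $W\in\cW$, and let $f$ be any function on $\cX$. Then
\begin{gather}
a_\al(f)^2\le Cr_\al\sum_u\gamma_\al(u)\E(\partial_uf)^2,\qquad \|a(f)\|^2\le\sum_\al w_\al r_\al^\delta a_\al(f)^2\le C\Var f,\label{B1}\\
|\partial_uW|\le C,\qquad a_\al(W)\le C\sqrt{r_\al},\qquad a_\al(\bar W^2)\le Cr_\al^2 .\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y\in\cY_\al$. By (\ref{TV}), the expectations of $Y$ under two measures adjacent at $u$ differ by at most $C\gamma_\al(u)$. In particular $|\partial_uY|\le C\gamma_\al(u)$. Since $\Cov(Y,f)=\sum_u\E[\partial_uY\partial_uf]$, the Cauchy--Schwarz inequality and (\ref{gam}) give (\ref{B1}). By (\ref{gam}) we also have $|\partial_uW|\le C$. Hence
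\[
|\Cov(Y,W)|\le C\sum_u\|\partial_uY\|_2\le C|B_\al|^{1/2}\|Y\|_2+C\sum_{u\notin B_\al}\gamma_\al(u)\le C\sqrt{r_\al}.
\]

Next, let $Y'$ be bounded by $4$ and live on a set $B'$ with $\dist(B_\al,B')\ge n\ge1$. The set $B_\al\cup B'$ splits into at most $2\ell+1$ consecutive runs, belonging alternately to $B_\al$ and $B'$ and separated by gaps of at least $n$. Apply Lemma \ref{dec} on $(\cX,P)$, where $\phi\le\psi$, to the vectors of coordinates living on these runs. This gives
\begin{equation}\label{cov}
|\Cov(Y,Y')|\le Cn^{-\theta}.
\end{equation}
Now $\Cov(Y,\bar W^2)=\sum_{\al',\al''}w_{\al'}w_{\al''}\Gamma(Y,Y_{\al'},Y_{\al''})$. For each term, let $n\in\Lambda$ be least such that $B_\al,B_{\al'},B_{\al''}$ form a connected graph when sets at distance at most $n$ are joined. If $n\ge2$, one of the three sets is at distance more than $n/2$ from the other two. So the cumulant is $O(n^{-\theta})$ by (\ref{cov}). Applying (\ref{count}) twice along a spanning tree shows that the terms with a given $n$ have total weight at most $Cn^2r_\al^2$. Since $\sum_{n\in\Lambda}n^{2-\theta}<\infty$, the last bound in (\ref{B2}) follows.
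\end{proof}

\begin{lemma}\label{adj}
If $P,P'\in\cM$ are adjacent at $t$ and $W\in\cW$, then
\[
|\E_PW-\E_{P'}W|+|\Var_PW-\Var_{P'}W|+\|a(P,W)-a(P',W)\|\le C .
\]
\end{lemma}

\begin{proof}
The first term is at most $C\sum_\al w_\al\gamma_\al(t)\le C$. Let
\[
e_\al=\max_{Y\in\cY_\al}|\Cov_P(Y,W)-\Cov_{P'}(Y,W)| .
\]
The other two terms are bounded by $\sum w_\al e_\al$ and $\|e\|$. As $e_\al\le C\sqrt{r_\al}$ by (\ref{B2}), it suffices to show that $\sum w_\al\sqrt{r_\al}\,e_\al\le C$.

Let $l_\al=\dist(t,B_\al)$. By (\ref{sparse}), the indexes with $l_\al\le r_\al$ contribute at most $C\sum_{r\in\Lambda}r^{2-\theta}\le C$. For any other $\al$ and any $\al'$, let $n\in\Lambda$ be least such that
\[
\dist(B_\al,B_{\al'})\le n\quad\text{and}\quad\min(l_\al,l_{\al'})\le n .
\]
If $n\ge2$, one of these inequalities fails for $n/2$. So (\ref{cov}) or (\ref{TV}) gives
\[
|\Cov_P(Y,Y_{\al'})-\Cov_{P'}(Y,Y_{\al'})|\le Cn^{-\theta},\qquad Y\in\cY_\al,
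\]
and this is trivial for $n=1$. By (\ref{count}), the sum of $w_\al\sqrt{r_\al}\,w_{\al'}$ over the pairs with a given $n$ is at most
\[
C\sum_{\al:\,r_\al<l_\al\le n}w_\al\sqrt{r_\al}\,(n+r_\al)+C\sum_{\al':\,l_{\al'}\le n}w_{\al'}(n+r_{\al'})\le Cn^2 .
\]
Summing $n^{2-\theta}$ over $n\in\Lambda$ finishes the proof.
\end{proof}

Call $x,y\in\cX$ \emph{$(s,n)$-close} if $x_I=y_I$ for all $I$ disjoint from $[s,s+n)$.

\begin{lemma}\label{poin}
Let $P\in\cM$. For $1\le s\le T$ and $n\in\Lambda$, let $f_s$ and $h_{s,n}\ge0$ be functions on $\cX$ such that
\[
|f_s(x)-f_s(y)|\le h_{s,n}(x)+h_{s,n}(y)
\]
whenever $x$ and $y$ are $(s,n)$-close. Then
\[
\Big(\sum_s\E(\partial_sf_s)^2\Big)^{1/2}\le C\sum_{n\in\Lambda}n^{-1-\delta}\Big(\sum_s\E h_{s,n}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $A,A'$ be atoms of $\cP_s$ of positive probability inside the same atom of $\cP_{s-1}$. We couple $P(\cdot|A)$ and $P(\cdot|A')$ by Goldstein's maximal coupling \cite{Go}. That is, for $n=1,2,\dots$ in turn, and inside each atom of $\cG_{s+n}$, we pair off as much of the still unpaired mass of the two measures as possible. After stage $n$ the mass paired inside an atom $B$ of $\cG_{s+n}$ is $\min(P(B|A),P(B|A'))$. So the coupled points $x,y$ lie in different atoms of $\cG_{s+n}$ with probability at most $\psi(n)$.

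Let $\tau$ be the least $n\in\Lambda$ for which they lie in the same atom of $\cG_{s+n}$. Then $x$ and $y$ are $(s,\tau)$-close, and $\tau=n$ has probability at most $Cn^{-\theta}$. By the Cauchy--Schwarz inequality,
\[
\big|\E[f_s|A]-\E[f_s|A']\big|\le C\sum_{n\in\Lambda}n^{-1-\delta}\Big(\E[h_{s,n}^2|A]^{1/2}+\E[h_{s,n}^2|A']^{1/2}\Big).
\]
Now choose the atom of $\cP_{s-1}$ according to $P$, and choose $A,A'$ inside it conditionally independently according to $P$. The left side has $L^2$ norm $\sqrt2\,\|\partial_sf_s\|_2$. Therefore $\|\partial_sf_s\|_2\le C\sum_nn^{-1-\delta}\|h_{s,n}\|_2$, and Minkowski's inequality in $s$ gives the claim.
\end{proof}

\section{Nonconventional CLT with optimal convergence rate via conditional cumulants}\label{sec4}

\subsection*{Proof of Theorem \ref{thmD}}
Take $M=1$ and write $F_n=F(\xi_n,\dots,\xi_{\ell n})$. Suppose that the times involved in $F_n$, or in $F_nF_m$, are split into consecutive groups with gaps of at least $h$, and that the groups are sorted into classes. Making the classes independent then changes the expectation by $O(h^{-\theta})$. To see this, replace each $\xi_k$ by $\xi_{k,r}$ with $r=[h/3]$, apply Lemma \ref{dec}, and replace back. For bounded $h$ the claim is trivial. In particular,
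\begin{equation}\label{Fcov}
|\E F_n|\le Cn^{-\theta},\qquad|\Cov(F_n,F_m)|\le C\big(1+\min_{1\le i,j\le\ell}|in-jm|\big)^{-\theta}.
\end{equation}
The first bound gives $|\E S_N|\le C$.

Let $R$ be the set of coprime pairs $(i,j)$ with $1\le i,j\le\ell$, and let $p=\max(n,m)$. Suppose that $(i,j)\in R$ and that $u=in-jm$ satisfies $|u|\le p/(4\ell^2)$. Then $\min(n,m)\ge3p/(4\ell)$. If $1\le i',j'\le\ell$ and $i'/j'\ne i/j$, then solving the two linear equations for $n$ and $m$ gives $p\le\ell(|u|+|i'n-j'm|)$. Hence $|i'n-j'm|\ge3p/(4\ell)$.

The times $i'n$ and $j'm$ thus split into singletons and the pairs $\{kin,kjm\}$ with $1\le k\le\ell/\max(i,j)$. The pairs have diameter at most $p/(4\ell)$, and different groups are at distance at least $3p/(4\ell)$. Making all groups independent, we get
\[
\Cov(F_n,F_m)=b_{ij}(u)+O(p^{-\theta}),
\]
where $b_{ij}(u)$ is the decoupled expectation of $F_nF_m$. By the stationarity of pairs it depends only on $i,j,u$. Letting $p\to\infty$ along the solutions of $in-jm=u$ and using (\ref{Fcov}), we find that $|b_{ij}(u)|\le C(1+|u|)^{-\theta}$.

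Combining these facts with (\ref{Fcov}), we obtain for all $n,m$,
\[
\Big|\Cov(F_n,F_m)-\sum_{(i,j)\in R}b_{ij}(in-jm)\Big|\le C\max(n,m)^{-\theta}.
\]
The right side is summable over $n$ and $m$, because $\theta>2$. The equation $in-jm=u$ has $N/\max(i,j)+O(1+|u|)$ solutions in $[1,N]^2$, and $\sum_u(1+|u|)|b_{ij}(u)|\le C$. Hence
\[
\sigma_N^2=D^2N+O(1),\qquad D^2=\sum_{(i,j)\in R}\ \sum_{u\in\bbZ}\frac{b_{ij}(u)}{\max(i,j)} .
\]
Since $s_N^2=\sigma_N^2+(\E S_N)^2$, the theorem follows. \qed

\subsection{The conditional variance}
We return to the finite model. Fix $P\in\cM$ and $W\in\cW$, and put $V=1+\Var W$. Each lemma below holds for all such $P$ and $W$, so once proved it may be applied to other measures and sums.

The values $m_t(x),v_t(x),k_t(x)$ are the first three cumulants of $W$ under $P_{t,x}$. Let $\hat m_t(x),\hat v_t(x),\hat k_t(x)$ be its first three cumulants under $\hat P_{t,x}$. These are $\cP_t$-measurable and defined for every $x\in\cX$. Integrating term by term shows that $\hat m_t\in\cW$. By Lemma \ref{adj}, almost surely,
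\begin{equation}\label{hat}
\zeta_t\le C,\qquad|m_t-\hat m_t|\le C,\qquad|v_t-\hat v_t|\le C .
\end{equation}
Define vectors $\hat a_t(x),\hat b_t(x),\hat c_t(x)$ as $a\big(\hat P_{t,x},\chi(W-\hat m_t(x))\big)$ with $\chi(z)=z$, $z^2$ and $z|z|$, respectively.

For fixed $t$ write $f_x(\omega)=f([x,\omega]_t)$, so that $\hat v_t(x)=\Var_PW_x$ and $\hat k_t(x)=\Gamma_P(W_x)$. If $x,y$ are $(s,n)$-close, then
\[
U:=W_x-W_y=\sum_{\al\text{ meets }[s,s+n)}w_\al(Y_{\al,x}-Y_{\al,y}).
\]
The functions $Y_{\al,x}$ and $Y_{\al,y}$ belong to $\cY_\al$ and do not depend on the coordinates $I\subset[1,t]$. Therefore $|U|\le Cn$, and
\begin{equation}\label{diff}
\begin{gathered}
|\Cov(U,W_x)|\le2g_{s,n}[\hat a_t(x)],\qquad|\Gamma(U,W_x,W_x)|\le2g_{s,n}[\hat b_t(x)],\\
\big|\Cov(U,\bar W_x|\bar W_x|)\big|\le2g_{s,n}[\hat c_t(x)] .
\end{gathered}
\end{equation}
The same bounds hold with $y$ in place of $x$.

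We also need Garsia's inequality \cite{Ga} in the following form. Let $z_u\in[0,C]$, $s<u\le t$, be adapted, and let $L$ be a random variable with $\E_u\sum_{u<u'\le t}z_{u'}\le L$ for all these $u$. Then $\Sigma=\sum z_u$ satisfies $\E\Sigma^2\le2\E[\Sigma(C+L)]$, and so
\begin{equation}\label{garsia}
\|\Sigma\|_2\le2C+2\|L\|_2 .
\end{equation}
Put $A_{s,t}=\sum_{s<u\le t}(\Delta m_u)^2$.

\begin{lemma}\label{max}
For $0\le s\le t\le T$,
\[
\Big\|\max_{u\ge t}v_u\Big\|_2\le C(1+\E v_t),\qquad\|A_{s,t}\|_2\le C(1+\E A_{s,t}),\qquad\E\bar W^4\le CV^2 .
\]
\end{lemma}

\begin{proof}
Let $f=\max_{t\le u\le T}\hat v_u$, and let $u(x)$ be a time at which the maximum is attained. For $(s,n)$-close $x,y$, use the notation above with $u(x)$ as the time. Then
\[
f(x)-f(y)\le\Var W_x-\Var W_y\le2\Cov(U,W_x)\le4g_{s,n}[\hat a_{u(x)}(x)]=:h_{s,n}(x).
\]
By (\ref{g}), and (\ref{B1}) for the measure $\hat P_{u(x),x}$, we have $\sum_sh_{s,n}^2\le Cn^2f$. Lemma \ref{poin} with $f_s=f$ gives $\Var f\le C\E f$.

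The process $v_u$ is a nonnegative supermartingale. By the maximal inequality and (\ref{hat}), $P(f\le L_0)\ge\frac12$ for some number $L_0\le C(1+\E v_t)$. Hence
\[
\E f\le L_0+\sqrt{2\Var f}\le L_0+C\sqrt{\E f}.
\]
So $\E f\le C(1+\E v_t)$ and $\E f^2\le C(1+\E v_t)^2$, which proves the first bound.

For the second, let $v_u'=\Var_u\hat m_t$. For $s\le u\le t$, (\ref{hat}) gives
\[
\E_uA_{u,t}=\Var_um_t\le2v_u'+C,\qquad\E v_s'\le2\E A_{s,t}+C .
\]
Apply the first bound to $\hat m_t\in\cW$, and then (\ref{garsia}) with $L=2\max_{u\ge s}v_u'+C$.

The third bound follows from the second and Burkholder's inequality $\E\bar W^4\le C\E A_{0,T}^2$.
\end{proof}

Given $\lambda\in[1,V]$, define deterministic times $0=t_0<\dots<t_J=T$ as follows: $t_j$ is the first $t$ with $\E A_{t_{j-1},t}\ge\lambda$, or $T$ if there is none. Write $A_j=A_{t_{j-1},t_j}$. Then $\E A_j\le\lambda+C$, so by Lemma \ref{max},
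\begin{equation}\label{blocks}
J\le2V/\lambda,\qquad\sum_j\E A_j^2\le C\lambda V .
\end{equation}

\begin{lemma}\label{var}
Let $\Xi=\sum_u\zeta_u$. Then
\[
\E_t\sum_{u>t}\zeta_u\le C(1+v_t),\qquad|\Gamma(W)|\le CV,\qquad\|\Xi\|_2\le CV .
\]
\end{lemma}

\begin{proof}
The main step is to show that $\E\Xi\le CV$. By (\ref{ident}), $\tilde v_t=v_t+A_{0,t}$ is a martingale. Also $\zeta_u\le2(\Delta\tilde v_u)^2+C(\Delta m_u)^2$, so it suffices to bound $\sum_u\E(\Delta\tilde v_u)^2$. Use the blocks with $\lambda=1$, and put $f_s=\hat v_{t_j}$ for $t_{j-1}<s\le t_j$. By (\ref{hat}) and (\ref{blocks}),
\begin{align*}
\sum_u\E(\Delta\tilde v_u)^2=\sum_j\E\Var_{t_{j-1}}\tilde v_{t_j}
&\le C\sum_j\big(\E A_j^2+1+\E\Var_{t_{j-1}}\hat v_{t_j}\big)\\
&\le CV+C\sum_s\E(\partial_sf_s)^2 .
\end{align*}
We have $\Var W_x-\Var W_y=\Cov(U,W_x)+\Cov(U,W_y)$. So by (\ref{diff}), Lemma \ref{poin} applies with $h_{s,n}=2g_{s,n}[\hat a_{t_j}]$ for $t_{j-1}<s\le t_j$.

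Write $\hat a_{t_j}=a^{(j)}+e^{(j)}$, where $a^{(j)}(x)=a(P_{t_j,x},W)$. Lemma \ref{adj} gives $\|e^{(j)}\|\le C$ almost surely. By (\ref{g}),
\[
\sum_j\sum_s\E g_{s,n}[e^{(j)}]^2\le Cn^2J\le Cn^2V .
\]
Under $P_{t_j,x}$, the martingale differences of $W$ are $\Delta m_u$ for $u>t_j$ and vanish for $u\le t_j$. Applying the first bound in (\ref{B1}) to this measure and averaging over $x$, we get
\[
\E\big(a_\al^{(j)}\big)^2\le c_\al^2:=Cr_\al\sum_u\gamma_\al(u)\E(\Delta m_u)^2 .
\]
The vector $c$ does not depend on $j$, and $\|c\|^2\le CV$ by (\ref{gam}). Minkowski's inequality gives $\E g_{s,n}[a^{(j)}]^2\le g_{s,n}[c]^2$. By (\ref{g}), the sum of these terms over all $s$ is at most $Cn^2V$. Thus $\sum_s\E h_{s,n}^2\le Cn^2V$, and Lemma \ref{poin} yields $\sum_s\E(\partial_sf_s)^2\le CV$. This proves that $\E\Xi\le CV$.

Applying this to $P_{t,x}\in\cM$ gives the first claim. The second holds because $\Gamma(W)=k_0=\E\sum_up_u$ by (\ref{ident}), and $|p_u|\le C\zeta_u$. The third follows from the first, (\ref{garsia}) and Lemma \ref{max}.
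\end{proof}

\subsection{The conditional third cumulant}

\begin{lemma}\label{kadj}
If $P'\in\cM$ is adjacent to $P$ at $t$, then $|\Gamma_P(W)-\Gamma_{P'}(W)|\le CV^{1-\delta/4}$. In particular, $|k_t-\hat k_t|\le C(1+v_t)^{1-\delta/4}$ almost surely.
\end{lemma}

\begin{proof}
Let $n=\lceil V^{3/(3+\delta)}\rceil\le2V$. Let $U$ be the sum of the terms $w_\al Y_\al$ of $W$ for which $\al$ meets $[t,t+n)$, and let $W'=W-U$. Both $U$ and $W'$ are in $\cW$. Under either measure, (\ref{B2}) and (\ref{count}) give $\Var U\le g_{t,n}[a(U)]\le Cn$. With Lemma \ref{adj}, this shows that $W,W',U$ have variance at most $CV$ under both measures.

If $X$ is one of these three sums, then by (\ref{B2}),
\[
|\Gamma(Y_\al,X,X)|\le C\min(r_\al^2,V)\le C\min\big(r_\al^2,\ r_\al\sqrt V\big).
\]
So by (\ref{trap}) and (\ref{sparse}), under either measure,
\[
|\Gamma(W)-\Gamma(W')|\le C\sum_{r\in\Lambda}r^{-\theta}(n+r)\min\big(r^2,\ r\sqrt V\big)\le C(n+\sqrt V).
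\]

By (\ref{TV}), the laws of $X'=W'-\E_PW'$ under $P$ and $P'$ are within $\psi(n)$ in total variation. By Lemmas \ref{adj} and \ref{max}, both have fourth moment at most $CV^2$. H\"older's inequality shows that their $j$th moments differ by at most $Cn^{-\theta/4}V^{j/2}$ for $j=1,2,3$. Hence
\[
|\Gamma_P(W')-\Gamma_{P'}(W')|\le Cn^{-\theta/4}V^{3/2}\le CV^{3/(3+\delta)} .
\]
It remains to note that $\frac12\le3/(3+\delta)\le1-\delta/4$.
\end{proof}

\begin{lemma}\label{polar}
We have $\|a(\bar W^2)\|^2\le CV^{2-\delta/3}$.
\end{lemma}

\begin{proof}
Put $b=a(\bar W^2)$ and $R=V^{1/3}$. By (\ref{B1}) and Lemma \ref{max},
\[
\sum_{r_\al>R}w_\al b_\al^2\le CR^{-\delta}\E\bar W^4\le CV^{2-\delta/3}.
\]
To bound $B=\sum_{r_\al\le R}w_\al b_\al^2$, choose $Y_\al'\in\cY_\al$ with $\Gamma(Y_\al',W,W)=b_\al$. For a small constant $c>0$ set
\[
\mu=cR^{-2},\qquad U=\mu\sum_{r_\al\le R}w_\al b_\al Y_\al' .
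\]
Since $b_\al\le Cr_\al^2$, we have $U\in\cW$ if $c$ is small enough. Also $\Gamma(U,W,W)=\mu B$. By (\ref{B1}),
\[
\Var U\le\mu\sqrt B\,\|a(U)\|\le C\mu\sqrt{B\Var U},
\]
so $\Var U\le C\mu^2B$. Apply the bound on third cumulants from Lemma \ref{var} to $U$ and to $(W\pm U)/2$, which all lie in $\cW$. This gives
\[
6\mu B=\Gamma(W+U)-\Gamma(W-U)-2\Gamma(U)\le C(V+\mu^2B),
\]
where $C$ does not depend on $c$. As $\mu\le c$, for small $c$ we conclude that $B\le CV/\mu\le CV^{5/3}$.
\end{proof}

\begin{lemma}\label{kvar}
For every $t$ we have $\Var k_t\le CV^{2-\delta/3}$.
\end{lemma}

\begin{proof}
Lemma \ref{max} and (\ref{hat}) give $\E(1+v_t)^2+\E(1+\hat v_t)^2\le CV^2$. By Lemma \ref{kadj} it therefore suffices to bound $\Var\hat k_t$. Apply (\ref{B1}), Lemma \ref{polar} and Lemma \ref{max} to the measures $\hat P_{t,x}$, and average over $x$. We obtain
\begin{equation}\label{abc}
\E\|\hat a_t\|^2\le CV,\qquad\E\|\hat b_t\|^2\le CV^{2-\delta/3},\qquad\E\|\hat c_t\|^2\le CV^2 .
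\end{equation}
Let $x,y$ be $(s,n)$-close and $U=W_x-W_y$. By (\ref{trap}) and (\ref{diff}),
\[
|\hat k_t(x)-\hat k_t(y)|\le3g_{s,n}[\hat b_t(x)]+3g_{s,n}[\hat b_t(y)]+\E|\bar U|^3 .
\]
We estimate the last term in two ways. First, since $|U|\le Cn$,
\[
\E|\bar U|^3\le Cn\Var U=Cn\big(\Cov(U,W_x)-\Cov(U,W_y)\big).
\]
Second, the elementary inequality $|z-z'|^3\le2(z-z')(z|z|-z'|z'|)$ gives
\[
\E|\bar U|^3\le2\Cov(U,\bar W_x|\bar W_x|)-2\Cov(U,\bar W_y|\bar W_y|).
\]
By (\ref{diff}), Lemma \ref{poin} applies to $f_s=\hat k_t$ with
\[
h_{s,n}=\begin{cases}Cg_{s,n}[\hat b_t]+Cn\,g_{s,n}[\hat a_t]&\text{if }n\le\sqrt V,\\ Cg_{s,n}[\hat b_t]+Cg_{s,n}[\hat c_t]&\text{if }n>\sqrt V.\end{cases}
\]
By (\ref{g}) and (\ref{abc}),
\[
\Big(\sum_s\E h_{s,n}^2\Big)^{1/2}\le CnV^{1-\delta/6}+Cn\min(n\sqrt V,V)\le Cn^{1+\delta/2}V^{1-\delta/6},
\]
where we used $\min(n\sqrt V,V)\le n^{\delta/2}V^{1-\delta/4}$. Since $\sum_{n\in\Lambda}n^{-\delta/2}<\infty$, Lemma \ref{poin} gives the result.
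\end{proof}

\begin{lemma}\label{kqv}
Almost surely, $\E_t\sum_{u>t}(\Delta k_u)^2\le C(1+v_t)^{2-\delta/12}$.
\end{lemma}

\begin{proof}
Passing to $P_{t,x}$, we may take $t=0$. By (\ref{ident}), $\tilde k_t=k_t+\sum_{u\le t}p_u$ is a martingale. We have $|p_u|\le C|\Delta m_u|\sqrt{\zeta_u}$, so $\sum_u\E p_u^2\le CV$. It thus suffices to bound $\sum_u\E(\Delta\tilde k_u)^2$.

Use the blocks with $\lambda=V^{1-\delta/6}$, and let $\Pi_j$ be the sum of $p_u$ over $t_{j-1}<u\le t_j$. By the Cauchy--Schwarz inequality, $\sum_j\Pi_j^2\le C\Xi\max_jA_j$. Hence, by (\ref{blocks}) and Lemma \ref{var},
\[
\sum_j\E\Pi_j^2\le C\|\Xi\|_2\Big(\sum_j\E A_j^2\Big)^{1/2}\le CV^{3/2}\lambda^{1/2}=CV^{2-\delta/12}.
\]
By Lemma \ref{kvar}, $\sum_j\Var k_{t_j}\le CJV^{2-\delta/3}\le CV^{2-\delta/6}$. Finally,
\[
\sum_u\E(\Delta\tilde k_u)^2=\sum_j\E\Var_{t_{j-1}}\tilde k_{t_j}\le2\sum_j\Var k_{t_j}+2\sum_j\E\Pi_j^2 . \qedhere
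\]
\end{proof}

\subsection*{Proof of Theorem \ref{gen}}
The bound (\ref{hat}) and Lemmas \ref{var} and \ref{kqv} verify the hypotheses of Theorem \ref{mart} with $\eta=\delta/12$. So for all $P\in\cM$ and $W\in\cW$ with $\Var W>0$,
\begin{equation}\label{fin}
d_K\big(\bar W/\sqrt{\Var W},\ \cN(0,1)\big)\le C/\sqrt{\Var W}.
\end{equation}

It remains to approximate $S$ by such sums. Take $M=1$. For $\al=(n,r)$ with $r\in\Lambda$, put $r_\al=r$ and $B_\al=\bigcup_{q\in Q_n}[q-r,q+r]$. Condition (\ref{sparse}) holds because each integer lies in at most $\ell$ of the sets $Q_n$. Let $X_\al=X_{n,1}$ if $r=1$, and $X_\al=X_{n,r}-X_{n,r/2}$ if $r\ge2$. Then $\|X_\al\|_\infty\le C_0w_\al$ with $C_0=C_0(d,\theta)$, and $S=\sum_\al X_\al$ with convergence in $L^\infty$.

Given $\ve>0$, keep finitely many $\al$ so that the sum of the others is less than $\ve$ in $L^2$. For each interval $I=[q-r,q+r]$ which occurs, choose a finite partition $E_I$ of $\Omega$ into sets of $\cF_{q-r,q+r}$. Replace $X_{(n,r)}$ by its conditional expectation given the partitions $E_{[q-r,q+r]}$, $q\in Q_n$. The algebra generated by finitely many $\sigma$-algebras is dense in their join. So, for fine enough partitions, the resulting sum $S^\ve$ satisfies $\|S-S^\ve\|_2\le2\ve$.

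Translate time so that all the intervals lie in some $[1,T]$, and let $E_I=\{\Omega\}$ for the intervals which do not occur. Let $P$ be the joint law of the cells containing a random point of $\Omega$. Events of $\cP_t$ come from $\cF_{-\infty,t}$ and events of $\cG_{t+n}$ come from $\cF_{t+n,\infty}$, so $P\in\cM$. Moreover $S^\ve$ has the law of $C_0W$ under $P$ for some $W\in\cW$. Apply (\ref{fin}) and let $\ve\to0$. The means, variances and laws converge, and the bound passes to the limit because $\Phi$ is continuous. \qed

\subsection*{Proof of Theorem \ref{main}}
(i) Let $Q_n=\{q_1(n),\dots,q_\ell(n)\}$. By injectivity, each integer lies in at most $\ell$ of these sets. Put
\[
X_n=F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}),\qquad X_{n,r}=F(\xi_{q_1(n),r},\dots,\xi_{q_\ell(n),r}).
\]
In both cases of Assumption \ref{ass} we have $\|X_n-X_{n,r}\|_\infty\le CMr^{-\theta}$. So Theorem \ref{gen} applies, with a larger $d$.

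(ii) Put $\ve=\rho N^{-1/2}$. Since $d_K\le1$, we may assume that $\ve$ is smaller than a suitable constant. By Theorem \ref{thmD}, both $\sigma_N^2$ and $s_N^2$ equal $D^2N(1+O(\ve^2))$, and $|\E S_N|\le C\ve D\sqrt N$. Thus, for $c_N=s_N$ and for $c_N=D\sqrt N$,
\[
\frac{S_N}{c_N}=a\,\frac{S_N-\E S_N}{\sigma_N}+b,\qquad|a-1|\le C\ve^2\le\tfrac12,\qquad|b|\le C\ve .
\]
By (i), the standardized sum is within $C\ve$ of $\cN(0,1)$. Since $\sup_x|\Phi((x-b)/a)-\Phi(x)|\le C(|a-1|+|b|)$, both bounds follow. \qed

\begin{remark}[Optimality]\label{sharp}
Suppose that $F$ is integer valued up to an additive constant on the range of the process, as it is for counts of multiple recurrences. By Chebyshev's inequality, at most $4\sigma_N+1$ atoms of $S_N$ carry mass at least $\frac34$. So the Kolmogorov distance from any affine image of $S_N$ to a normal law is at least $3/(32\sigma_N+8)$. For such $F$ the order $1/\sigma_N$ in Theorem \ref{main} is therefore exact once $\sigma_N\ge1$.

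The dependence on $\rho$ is exact as well. Let the $\xi_n$ be independent Bernoulli variables with parameter $p\in(0,1)$. Let $F=x_1\cdots x_\ell-p^\ell$ on $[0,1]^\ell$, extended by projecting each coordinate onto $[0,1]$. Then $M=1$, and $p^\ell(1-p^\ell)\le D^2\le\ell^2p^\ell$, so $\rho$ can be arbitrarily large. The lower bound above is at least $c\rho N^{-1/2}$ whenever $N\ge\rho^2$, where $c>0$ depends only on $\ell$.
\end{remark}

\subsection{Extensions}
\subsubsection*{Nonlinear indexes and arrays}
Let the $q_i$ be nonconstant polynomials mapping $\bbN$ to $\bbN$, not necessarily injective. Each takes any value at most $\deg q_i$ times. So Theorem \ref{gen} applies with $\sum_i\deg q_i$ in place of $\ell$, and gives the bound $CM/\sigma_N$ with $C$ depending also on the degrees. This is $O(N^{-1/2})$ whenever $\liminf\sigma_N^2/N>0$; the limiting variance for polynomial indexes is studied in \cite{HK2}. Since the constant in Theorem \ref{gen} is uniform, in Theorem \ref{main}(i) the function $F$ may also depend on $n$ and $N$, and the indexes and the process may depend on $N$.

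\subsubsection*{Unbounded functions and slower mixing}
Boundedness of $F$ is used in an essential way, through (\ref{hat}), and we do not obtain the rate $N^{-1/2}$ for unbounded $F$. We also do not know whether Theorem \ref{gen} remains true for some $\theta\le2$.

\end{document}
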